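# Hyperbolic 2-spheres with four cone singularities: a short proof of the discreteness criterion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Anan′in, Grossi, Lee, and dos Reis studied the space $S(a_0,a_1,a_2,a_3)$ of relations between four rotations of the hyperbolic plane by prescribed angles. They found the components on which the group of modifications acts discretely and identified the quotient. We give a short elementary proof of their theorem, based on the perimeter of the triangle formed by three of the four centres.

## 1. Introduction

W. P. Thurston [Thu] showed that the flat 2-spheres with cone points of fixed positive curvatures, taken up to scale, form a complex hyperbolic manifold. In search of an analogue for hyperbolic cone spheres, S. Anan′in, C. H. Grossi, J. Lee, and J. dos Reis jr. [AGLR] considered the space $S=S(a_0,a_1,a_2,a_3)$ of relations $R_3R_2R_1R_0=1$ up to conjugation. Here $R_j$ is a counterclockwise rotation of the hyperbolic plane by a fixed angle $2a_j\in\,]0,2\pi[$. The holonomy of a sphere with four cone points is such a relation. Changing the way the sphere is cut open leads to three involutions $n_1,n_2,n_3$ of $S$, the *modifications*. They generate a group $M_3$, in which the words of even length form a subgroup $M$.

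**1.1. Problem.** On which connected components $C$ of $S$ does $M_3$ act discretely, and what is the quotient?

The answer is the main result of [AGLR], Theorem 4.6.3 there. The action is discrete exactly when $C$ is noncompact, the $a_j$ are not all equal to $\frac\pi2$, and

$$\text{the six sums } a_j+a_k,\ j\ne k,\ \text{ are all }\leqslant\pi\ \text{ or all }\geqslant\pi. \tag{$*$}$$

Then $M$ is free of rank 2 and $C/M$ is a 3-holed sphere.

**1.2. Outline.** We reprove this theorem in full (Theorem 4.5.3). The original proof takes Sections 2–4 of [AGLR]. It realizes the components inside cubic surfaces by means of Gram determinants, classifies them in five cases, locates the fixed curves of the $n_j$ by deforming the angles, and builds a tiling. The proof below needs none of these steps. We record a relation by the triangle $(c_1,c_2,c_3)$ of the centres of $R_1,R_2,R_3$ and watch its perimeter.

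**1.2.1. Toy example.** Let $a_1=a_2=a_3=\frac\pi2\ne a_0$. The triangle is then nondegenerate. The modification $n_j$ keeps the two sides at $c_j$ and replaces the angle between them by its supplement, so it increases the perimeter if this angle is acute. Since a triangle has at least two acute angles, *at least two of the three modifications increase the perimeter*. This property implies discreteness (Lemma 3.3).

**1.2.2. General case.** For arbitrary angles, $n_1$ and $n_2$ keep $c_1,c_2$ and reflect $c_3$ in certain geodesics $\gamma_1\ni c_1$ and $\gamma_2\ni c_2$. The product of the two reflections is $R_2R_1$. If it is hyperbolic, the geodesics are disjoint, and one of $n_1,n_2$ increases the perimeter, as in the toy example. If it is an irrational rotation, discreteness fails.

The isometry $R_2R_1=(R_0R_3)^{-1}$ can cease to be hyperbolic only by becoming a map $z\mapsto z+b$ of the upper half-plane. In that case $b$ has both the sign of $a_1+a_2-\pi$ and the sign of $\pi-a_0-a_3$. This explains $(*)$.

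**1.2.3. Brief sketch of the exposition.** Section 2 fixes notation. Section 3 contains a lemma on products of two rotations and a criterion for discreteness. Section 4 applies them to $S$. No result of [AGLR] is used. Besides elementary plane geometry, we rely only on textbook facts about free products, coverings, and surfaces. We do not need the topological type of the compact components, and we do not discuss the independent Theorem 5.1 of [AGLR] on convex polygons.

**1.3. Related works.** Several ingredients are already in [AGLR]: the splitting of rotations into reflections, the elliptic obstruction to discreteness, and the use of collinear centres when all $a_j=\frac\pi2$. As noted there, the toy example corresponds to a part of W. M. Goldman's work on the one-holed torus [Gol], where irrational twists also play a central role.

The relevant real cubic surfaces were classified topologically by R. L. Benedetto and Goldman [BeG]. Descent along a trivalent tree goes back to Markov. It was developed by B. H. Bowditch [Bow], and S. Maloni, F. Palesi, and S. P. Tan [MPT] used it to construct domains of discontinuity for the four-holed sphere. Our Lemma 4.5.1 is a geometric counterpart of their fork lemma for traces. J. Marché and M. Wolff [MaW] applied braid moves to decrease a sum of distances between the centres of six half-turns. G. Mondello [Mon] sketched a proof of proper discontinuity, via cone metrics and the collar lemma, for cone angles less than $\pi$. The coordinates in Proposition 4.4.1 are length and twist coordinates in the manner of Fenchel and Nielsen.

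## 2. Preliminary remarks

Let $H$ be the upper half-plane and $G:=\mathrm{PSL}_2\mathbb R$. A matrix and the isometry it defines are denoted by the same letter. For $c\in H$ and $a\in\mathbb R$, put

$$J_c:=\frac1{\operatorname{Im}c}\begin{bmatrix}-\operatorname{Re}c&|c|^2\\-1&\operatorname{Re}c\end{bmatrix},\qquad R(c,a):=\cos a\cdot1+\sin a\cdot J_c\in\mathrm{SL}_2\mathbb R.$$

The isometry $R(c,a)$ fixes $c$ with derivative $e^{2ai}$, so it is the counterclockwise rotation by $2a$ about $c$.

**2.1. Remark.** Let $a,a'\in\,]0,\pi[$. The matrices of trace $2\cos a$ in $\mathrm{SL}_2\mathbb R$ are the $R(c,a)$ and their inverses $R(c,-a)$. For $g\in\mathrm{SL}_2\mathbb R$, we have $gR(c,a)g^{-1}=R(gc,a)$. Multiplying out gives $\operatorname{tr}(J_{c'}J_c)=-2\cosh\operatorname{dist}(c,c')$, whence

$$-\tfrac12\operatorname{tr}\big(R(c',\pm a')R(c,a)\big)=\pm\sin a\sin a'\cosh\operatorname{dist}(c,c')-\cos a\cos a'. \tag{2.2}$$

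With the upper sign, this is a strictly increasing unbounded function of the distance, and it is at least $-\cos(a+a')>-1$. With the lower sign, it is at most $-\cos(a-a')<1$.

**2.3. Remark.** We use three standard properties of the reflection $I_\gamma$ in a geodesic $\gamma$.

- If $R$ is a rotation about $c\in\gamma$, then $I_\gamma R$ and $RI_\gamma$ are reflections in geodesics through $c$.
- If $I_{\gamma'}I_\gamma$ is hyperbolic, then $\gamma$ and $\gamma'$ are disjoint and orthogonal to its axis.
- If $p,q$ lie in the same open half-plane bounded by $\gamma$, then $\operatorname{dist}(I_\gamma p,q)>\operatorname{dist}(p,q)$.

## 3. Technical lemmas

For $W\in\mathrm{SL}_2\mathbb R$ and $a,a'\in\,]0,\pi[$, put

$$F(W,a,a'):=\{c\in H\mid W=-R(c',a')R(c,a)\text{ for some }c'\in H\}.$$

Being the fixed point of $WR(c,a)^{-1}$, the point $c'$ is unique and depends continuously on $W$ and $c$. The function $\operatorname{sgn}$ takes the values $-1,0,1$.

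**3.1. Lemma.** *Write $F:=F(W,a,a')$.*

**a.** *If $W=\operatorname{diag}(\lambda,\lambda^{-1})$ with $0<\lambda\ne1$, then $F$ is a euclidean ray $\arg c=\theta$, where $\theta\in\,]0,\pi[$ depends continuously on $\lambda$.*

**b.** *If $W=\left[\begin{smallmatrix}1&b\\0&1\end{smallmatrix}\right]$ and $F\ne\varnothing$, then $\operatorname{sgn}b=\operatorname{sgn}(a+a'-\pi)$.*

**c.** *Let $b:=\operatorname{sgn}(a+a'-\pi)$ be nonzero and let $W=W_{x,b}:=\left[\begin{smallmatrix}x&b\\b(x^2-1)&x\end{smallmatrix}\right]$. For all $x$ close to $1$, the set $F$ contains a point that depends continuously on $x$.*

**Proof.** Let $W=[w_{jk}]$ and $x:=\frac12\operatorname{tr}W$. In all three cases, $x>-\cos(a-a')$. By (2.2), the matrix

$$-WR(c,a)^{-1}=-\cos a\cdot W+\sin a\cdot WJ_c$$

cannot have the form $R(c',-a')$. Therefore $c\in F$ iff this matrix has trace $2\cos a'$, that is, iff

$$\frac{w_{21}|c|^2+(w_{22}-w_{11})\operatorname{Re}c-w_{12}}{\operatorname{Im}c}=k(x),\qquad k(x):=\frac{2(x\cos a+\cos a')}{\sin a}. \tag{3.2}$$

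Note that $\operatorname{sgn}k(1)=-\operatorname{sgn}(a+a'-\pi)$.

In case **a**, equation (3.2) reads $(\lambda^{-1}-\lambda)\cot\arg c=k(x)$. In case **b**, it reads $-b/\operatorname{Im}c=k(1)$. Both claims follow.

In case **c**, we look for $c=yi$ with $y>0$, and (3.2) reads $b\big((x^2-1)y-y^{-1}\big)=k(x)$. For $x=1$, this equation has the simple root $y=-b/k(1)>0$. The implicit function theorem completes the proof. ∎

A word in the letters $n_1,n_2,n_3$ is *reduced* if its consecutive letters are distinct. Such words will act from the right.

**3.3. Lemma.** *Let $n_1,n_2,n_3$ be continuous involutions of a space $C$. Let $\ell:C\to[0,\infty[$ be a continuous function such that the sets $\{\ell\leqslant L\}$ are compact and*

$$\max\big(\ell(Pn_j),\ell(Pn_k)\big)>\ell(P)\quad\text{for all }P\in C\text{ and }j\ne k. \tag{3.4}$$

*Then, for every compact $K\subset C$, only finitely many reduced words $m$ satisfy $Km\cap K\ne\varnothing$.*

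**Proof.** We may assume that $K=\{\ell\leqslant L\}$. By compactness, there is $\varepsilon>0$ such that the two sides of (3.4) differ by at least $\varepsilon$ on $K$.

Let $n_{j_1}\dots n_{j_r}$ be a reduced word that sends $P_0\in K$ into $K$, and put $P_i:=P_{i-1}n_{j_i}$. For $0<i<r$, the neighbours of $P_i$ in this sequence are $P_in_{j_i}$ and $P_in_{j_{i+1}}$, where $j_i\ne j_{i+1}$. By (3.4), the largest value of $\ell(P_i)$ occurs at an end of the sequence. Hence all the $P_i$ lie in $K$.

Consequently, from any $P_i$ with $0<i<r$, we can step to a neighbour where $\ell$ is larger by at least $\varepsilon$. Starting at $i=\lfloor r/2\rfloor$, we can make $\lfloor r/2\rfloor$ such steps. Thus $\lfloor r/2\rfloor\varepsilon\leqslant L$, which bounds $r$. ∎

## 4. The space $S(a_0,a_1,a_2,a_3)$ of triangles

Fix $a_0,a_1,a_2,a_3\in\,]0,\pi[$. Given points $c_j\in H$, we write $R_j:=R(c_j,a_j)$.

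**4.1. Definition.** A *triangle* is a triple $P=(c_1,c_2,c_3)\in H^3$, possibly degenerate, taken up to the action of $G$. Denote by $d_j$ the length of the side opposite to $c_j$ and by $\ell:=d_1+d_2+d_3$ the perimeter. The space $S$ consists of the triangles such that $R_3R_2R_1R_0=1$ in $G$ for some $c_0\in H$. This $c_0$ is unique, so $S$ is the space of relations from the introduction.

The rotations by $2a_0$ form a closed subset of $G$. Hence $S$ is closed in the Hausdorff space $H^3/G$, and the sets $\{\ell\leqslant L\}\subset S$ are compact.

**4.2. Definition.** Let $\sigma$ be any orientation-reversing isometry of $H$. The *modifications* of $P\in S$ are the triangles

$$Pn_1:=\sigma(c_1,c_2,R_1c_3),\qquad Pn_2:=\sigma(R_2c_1,c_2,c_3),\qquad Pn_3:=\sigma(c_1,R_3c_2,c_3).$$

They do not depend on $\sigma$.

Since $R_3R_2R_1$, $R_1R_3R_2$, and $R_2R_1R_3$ are conjugate, both definitions respect cyclic permutations of the indices $1,2,3$. We refer to this as *symmetry*. For the triangle $Pn_2$, the product of the three rotations equals

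$$\sigma\,R_3^{-1}R_2^{-1}(R_2R_1^{-1}R_2^{-1})\,\sigma^{-1}=\sigma(R_2R_1R_3)^{-1}\sigma^{-1}.$$

Like $R_3R_2R_1$, this is a clockwise rotation by $2a_0$. So $n_2$, and by symmetry each $n_j$, maps $S$ continuously to itself.

These definitions agree with [AGLR, 4.5]. There, a relation $R_3R_2R_1R_0=1$ is called a hexagon of the first type, and a relation $R_0R_1R_2R_3=1$ one of the second type. The modifications send the former to hexagons of the second type with centres $(c_1,R_1^{-1}c_2,c_3)$, $(R_2c_1,c_2,c_3)$, and $(c_1,R_3c_2,c_3)$. The first of these triples is carried to $(c_1,c_2,R_1c_3)$ by $R_1$. The two types are then identified by matching side lengths, so that a hexagon is identified with its mirror image. This accounts for $\sigma$.

From now on, we associate to a triple $(c_1,c_2,c_3)$ the matrix and the number

$$W:=-R_2R_1,\qquad x:=\tfrac12\operatorname{tr}W.$$

**4.3. Lemma.** *Given $c_1,c_2$, there are reflections $I_1,I_2$ in geodesics $\gamma_1\ni c_1$, $\gamma_2\ni c_2$ such that $W=I_2I_1$ in $G$ and*

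$$Pn_1=(c_1,c_2,I_1c_3),\qquad Pn_2=(c_1,c_2,I_2c_3)$$

*for all $P=(c_1,c_2,c_3)\in S$. In particular, each $n_j$ is an involution and $Pn_1n_2=(c_1,c_2,Wc_3)$.*

**Proof.** Let $I$ be the reflection in a geodesic through $c_1$ and $c_2$. By Remark 2.3, $I_1:=IR_1$ and $I_2:=R_2I=IR_2^{-1}$ are reflections in geodesics through $c_1$ and $c_2$, respectively. In Definition 4.2, take $\sigma=I$ for $n_1$ and $\sigma=I_2$ for $n_2$. The modification $n_3$ is an involution by symmetry. ∎

**4.4. Topology of $S$.** By (2.2), $x$ is a strictly increasing unbounded function of $d_3$, and $x>-1$. So $W$ is hyperbolic exactly on the open set

$$U_3:=\{P\in S\mid x>1\},$$

which contains all $P\in S$ with sufficiently large $d_3$. Define $U_1$ and $U_2$ by symmetry.

A triple represents a point of $S$ iff $-R_0R_3=\pm W^{-1}$ in $\mathrm{SL}_2\mathbb R$ for some $c_0$. By (2.2), the trace of $-R_0R_3$ exceeds $-2$, so the minus sign is impossible if $x\geqslant1$. Thus, *a triple with $x\geqslant1$ represents a point of $S$ iff $c_3\in F(W^{-1},a_3,a_0)$.* By definition, we always have $c_1\in F(W,a_1,a_2)$.

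**4.4.1. Proposition.** *The set $U_3$ is homeomorphic to a plane, and $n_1$ acts on it reversing the orientation.*

**Proof.** Every $P\in U_3$ has a unique representative with $W=\operatorname{diag}(\lambda,\lambda^{-1})$, $\lambda>1$, and $|c_1|=1$. Put $\rho:=|c_3|$. The numbers $\lambda$ and $\rho$ depend continuously on $P$, because $\lambda+\lambda^{-1}=2x$ and $\log\rho$ is the signed distance between the projections of $c_1$ and $c_3$ to the axis of $W$.

Conversely, let $\lambda>1$ and $\rho>0$, and put $W:=\operatorname{diag}(\lambda,\lambda^{-1})$. By Lemma 3.1 **a**, there are unique points $c_1\in F(W,a_1,a_2)$ and $c_3\in F(W^{-1},a_3,a_0)$ with $|c_1|=1$ and $|c_3|=\rho$. The equality $W=-R_2R_1$ determines $c_2$. All three points depend continuously on $(\lambda,\rho)$. So $(\lambda,\rho):U_3\to\,]1,\infty[\,\times\,]0,\infty[$ is a homeomorphism.

The geodesic $\gamma_1$ passes through $c_1$ and is orthogonal to the axis of $W$, so it is the semicircle $|z|=1$. By Lemma 4.3, $n_1$ acts as $(\lambda,\rho)\mapsto(\lambda,\rho^{-1})$. ∎

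**4.4.2. Corollary.** *The space $S$ has exactly one noncompact component $C_1$. It contains $U_1\cup U_2\cup U_3$ and is $M_3$-invariant.*

**Proof.** Each $U_j$ is connected. If $\lambda$ is fixed and $\rho\to\infty$, then $d_1,d_2\to\infty$. So $U_3$ meets $U_1$ and $U_2$, and the three sets lie in one noncompact component. Outside their union the perimeter is bounded, so every other component is compact. Invariance follows from uniqueness. ∎

**4.5. Discreteness of $M_3$.** The group $M_3$ acts *discretely* on a component $C$ if it preserves $C$ and, for every compact $K\subset C$, only finitely many $m\in M_3$ satisfy $Km\cap K\ne\varnothing$. Whenever discreteness fails and $C$ is not a point, we will find an orbit with an accumulation point in $C$. So, apart from one-point components, which [AGLR] sets aside, the theorem also holds if discreteness means only that no orbit accumulates.

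**4.5.1. Lemma.** *If $P\in U_3$, then $\ell(Pn_1)>\ell(P)$ or $\ell(Pn_2)>\ell(P)$.*

**Proof.** Since $W=I_2I_1$ is hyperbolic, $\gamma_1$ and $\gamma_2$ are disjoint. So $H$ is covered by two open half-planes: the one bounded by $\gamma_1$ that contains $\gamma_2$, and the one bounded by $\gamma_2$ that contains $\gamma_1$. Suppose that $c_3$ lies in the first. It is then on the same side of $\gamma_1$ as $c_2$, so $I_1$ increases its distance to $c_2$ and keeps its distance to $c_1\in\gamma_1$. By Lemma 4.3, $\ell(Pn_1)>\ell(P)$. If $c_3$ lies in the second, then $\ell(Pn_2)>\ell(P)$ in the same way. ∎

**4.5.2. Lemma.** *Suppose that the values of $x$ on a component $C$ include a nonempty open subinterval of $]{-1},1[$. Then some orbit of $n_1n_2$ is dense in a circle contained in $C$.*

**Proof.** Avoiding countably many values of $x$, choose $P\in C$ such that $W$ is a rotation of infinite order and $x$ differs from $\pm\cos(a_1+a_2)$ and $\pm\cos(a_0+a_3)$. Since $W^{-1}=\pm R_0R_3$, formula (2.2) gives $c_1\ne c_2$ and $c_0\ne c_3$. The centre $o$ of $W$ differs from $c_3$, as otherwise $R_0$ would fix $c_3$.

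Every rotation $g$ about $o$ commutes with $R_2R_1$. Hence $(gR_3g^{-1})R_2R_1=g(R_3R_2R_1)g^{-1}$, and $(c_1,c_2,gc_3)\in S$. These triangles are pairwise distinct because $c_1\ne c_2$ and $c_3\ne o$. They form a circle in $C$, on which $n_1n_2$ acts as an irrational rotation by Lemma 4.3. ∎

**4.5.3. Theorem** [AGLR, Theorem 4.6.3]**.** *Let $C$ be a connected component of $S(a_0,a_1,a_2,a_3)$. The action of $M_3$ on $C$ is discrete if and only if*

1. *$C$ is noncompact,*
2. *the condition $(*)$ holds, and*
3. *not all of $a_0,a_1,a_2,a_3$ equal $\frac\pi2$.*

*Under these conditions, $M$ is a free group of rank $2$ and of index $2$ in $M_3$, and $C/M$ is a $3$-holed sphere.*

**Proof.** *Necessity of* 1. Let $C$ be compact. The group $M_3$ is infinite, since $n_1n_2$ acts on $U_3$ as $(\lambda,\rho)\mapsto(\lambda,\lambda^2\rho)$. So the action on $C$ is not discrete.

If $C$ is not a point, we also get an accumulating orbit. Indeed, at most two triangles have given sides, so some $d_j$ is nonconstant on $C$. By symmetry, let it be $d_3$. As $C\cap U_3=\varnothing$, the values of $x$ on $C$ fill a nondegenerate interval in $]{-1},1]$, and Lemma 4.5.2 applies.

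In the rest of the proof, $C=C_1$.

*Necessity of* 2. If $(*)$ fails, the two smallest of the $a_j$ have sum less than $\pi$, and the other two have sum greater than $\pi$. By symmetry, we may assume that $a_0$ is paired with $a_3$, so that

$$b:=\operatorname{sgn}(a_1+a_2-\pi)=-\operatorname{sgn}(a_0+a_3-\pi)\ne0.$$

For $x$ in an open interval around $1$, Lemma 3.1 **c** provides points $c_0,c_1,c_2,c_3$, continuous in $x$, such that $-R_2R_1=W_{x,b}$ and $-R_0R_3=W_{x,-b}$. These two matrices are mutually inverse, so we obtain a path in $S$. For $x>1$, it runs in $U_3$. Hence the whole path lies in $C$, and Lemma 4.5.2 applies.

*Necessity of* 3. Let all $a_j=\frac\pi2$. The product of three half-turns centred on a geodesic reverses this geodesic, so it is a half-turn. Thus all collinear triangles belong to $S$. They form a connected set on which $\ell$ is unbounded, so they lie in $C$.

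Take a collinear triangle with sides $u,v,u+v$, where $u>v>0$ and $u/v$ is irrational. If $c_j$ is its middle vertex, then $n_j$ produces a collinear triangle with sides $u-v,v,u$. This is a triangle of the same kind with a smaller perimeter. Repeating the step, we get infinitely many points of one orbit in a compact subset of $C$.

*Sufficiency.* Assume 2 and 3. We claim that $x\ne1$ on $S$. Otherwise, some point of $S$ has a representative with $W=\left[\begin{smallmatrix}1&b\\0&1\end{smallmatrix}\right]$, $b\in\mathbb R$. By 4.4, both $F(W,a_1,a_2)$ and $F(W^{-1},a_3,a_0)$ are nonempty, and Lemma 3.1 **b** gives

$$\operatorname{sgn}(a_1+a_2-\pi)=\operatorname{sgn}b=-\operatorname{sgn}(a_0+a_3-\pi).$$

By $(*)$, these signs vanish, so $\sum_ja_j=2\pi$. The six sums in $(*)$ then have mean $\pi$, so they all equal $\pi$. This forces all $a_j=\frac\pi2$, contrary to 3.

By the claim, the connected open set $U_3$ is also closed in $S$, so $U_3=C$. By symmetry, $C=U_1=U_2=U_3$. Lemma 4.5.1 and symmetry now give (3.4) on $C$. By Lemma 3.3, the free product $\mathbb Z/2*\mathbb Z/2*\mathbb Z/2$ on the letters $n_1,n_2,n_3$ acts discretely on $C$. Hence so does $M_3$.

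*The group $M$ and the quotient.* The even words of this free product form a free group with basis $n_1n_2,\ n_1n_3$. It has no torsion and its point stabilizers are finite, so it acts freely on $C$. In particular, it is isomorphic to its image $M$. The nontrivial involution $n_1$ is not in $M$, so $M$ has index $2$ in $M_3$.

By Proposition 4.4.1 and symmetry, $C$ is a plane and each $n_j$ reverses its orientation. Therefore $X:=C/M$ is an orientable surface without boundary whose fundamental group is free of rank $2$. By the classification of surfaces, $X$ is a 3-holed sphere or a 1-holed torus.

The involution $n_1$ descends to an orientation-reversing homeomorphism of $X$, which changes the sign of the intersection form on $H_1(X,\mathbb Z)=M/[M,M]$. On the other hand, $n_1$ conjugates $n_1n_2$ and $n_1n_3$ to their inverses. So it acts on $H_1(X,\mathbb Z)$ as $-1$ and preserves every bilinear form. Hence the intersection form is zero, and $X$ is a 3-holed sphere. ∎
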